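\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[small]{titlesec}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ipr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tr}{Tr}

\title{New lower and upper bounds for almost-equidistant sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set in $\bR^d$ is \emph{almost equidistant} if every triple of its points contains a pair at distance $1$. Let $f(d)$ be the largest possible size of such a set. For large $d$, the best known bounds were $2d+4\le f(d)\le O(d^{4/3})$.

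Using Suzuki--Tits ovoids, we prove that $f(d)\ge 8d/3$ for infinitely many $d$, and that $f(d)\ge(2+c)d$ for an absolute constant $c>0$ and all large $d$. We also prove that $f(d)\le d^{4/3}+O(d)$. Any improvement of the leading term of this upper bound would imply that there are only finitely many triangle-free Krein graphs, which is an open problem.
\end{abstract}

\section{Introduction and our results}

A set of points in Euclidean space $\bR^d$ is \emph{almost equidistant} if each of its three-element subsets contains two points at distance $1$. We write $f(d)$ for the maximum cardinality of an almost-equidistant subset of $\bR^d$. Two disjoint unit simplices show that $f(d)\ge 2d+2$.

On small spheres this example cannot be beaten. Rosenfeld~\cite{Rosenfeld} proved the bound $2d$ on the sphere of radius $1/\sqrt2$, and Bezdek and L\'angi~\cite{BL} proved the bound $2d+2$ on all smaller spheres. For arbitrary sets, Balko, P\'or, Scheucher, Swanepoel and Valtr~\cite{BPSSV} showed that
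\[2d+4\le f(d)\le O(d^{3/2})\qquad(d\ge3).\]
Polyanskii~\cite{Pol1} lowered the upper bound to $O(d^{13/9})$, and Kupavskii, Mustafa and Swanepoel~\cite{KMS} lowered it to $O(d^{4/3})$; a second proof of the latter bound is in~\cite{Pol2}. Polyanskii~\cite{Pol1} conjectured that $f(d)=O(d)$.

In this paper we improve both the lower and the upper bound. The conjecture itself remains open.

\subsection{Our lower bounds}

Better constructions are known in a few low dimensions. For instance, $f(5)\ge16$~\cite{LR} and $f(8)\ge24$~\cite{BPSSV}. To our knowledge, however, the bound $2d+4$ has not been improved for large $d$, not even by one point. Our first result shows that the coefficient $2$ is not the right one.

\begin{theorem}\label{thm:special}
Let $q=2^{2e+1}$ with $e\ge1$. There is an almost-equidistant set of $2q^4$ points in dimension
\[d_q=q^4+(q-1)(q^2+1)-\tfrac14q^2(q-1)\bigl(q+1+\sqrt{2q}\bigr).\]
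In particular, $f(d)\ge 8d/3$ for infinitely many $d$.
\end{theorem}

The case $q=8$ gives $8192$ points in $\bR^{3095}$, where the previous bound was $6194$. The dimensions $d_q$ are too sparse for the monotonicity of $f$ to fill the gaps between them. Suitable subsets of the same configurations do fill these gaps, although with a very small constant.

\begin{theorem}\label{thm:all}
There is a constant $c>0$ such that $f(d)\ge(2+c)d$ for all sufficiently large $d$.
\end{theorem}

\subsection{Our upper bound}

The proofs in~\cite{KMS,Pol2} give $f(d)\le Cd^{4/3}$ with an unspecified constant $C$. We obtain the leading constant $1$.

\begin{theorem}\label{thm:upper}
Every almost-equidistant set in $\bR^d$ has at most $d^{4/3}+O(d)$ points.
\end{theorem}

There is a concrete obstacle to going further. For a positive integer $r$, a (triangle-free) \emph{Krein graph} of order $r$ is a strongly regular graph with parameters
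\[(n,k,\lambda,\mu)=\bigl(r^2(r+3)^2,\ r(r^2+3r+1),\ 0,\ r(r+1)\bigr).\]
The Clebsch graph and the Higman--Sims graph are the Krein graphs of orders $1$ and $2$, and there is none of order $3$~\cite{GM}. It is not known whether there are infinitely many Krein graphs; see~\cite{BvM}.

\begin{proposition}\label{prop:krein}
If a Krein graph of order $r$ exists and $d=r(r^2+3r+1)$, then
\[f(d)\ge r^2(r+3)^2=d^{4/3}+2d+O(d^{2/3}).\]
In particular, $f(22)\ge100$.
\end{proposition}

Thus, either there are only finitely many Krein graphs, or Theorem~\ref{thm:upper} is best possible up to the constant in its linear term. The proposition is an instance of the standard spherical embedding of a strongly regular graph. The link between almost-equidistant two-distance sets and the second eigenvalue of triangle-free graphs was pointed out by Polyanskii~\cite{Pol2}.

We denote the identity matrix by $I$, the all-ones matrix by $J$, and the all-ones vector by $\mathbf 1$. Theorems~\ref{thm:special} and~\ref{thm:all} are proved in Section~\ref{sec:lower}. Theorem~\ref{thm:upper} and Proposition~\ref{prop:krein} are proved in Section~\ref{sec:upper}. Section~\ref{sec:open} contains two open questions.

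\section{Lower bounds}\label{sec:lower}

We start from a graph whose second eigenvalue has very large multiplicity, so that it has an embedding of very low dimension. The graph contains triangles. We destroy them by passing to a double cover, and we choose the cover so that it needs few new dimensions.

\subsection{Proof of Theorem~\ref{thm:special}}

A \emph{signing} of a graph is a symmetric matrix obtained from its adjacency matrix by changing some entries from $1$ to $-1$. The next lemma rests on the familiar splitting of the spectrum of a double cover into the spectra of the base graph and of a signing; see, for example,~\cite{BiluLinial}. The point is that the two parts can be shifted independently.

\begin{lemma}\label{lem:double}
Let $G$ be a $k$-regular graph on $n$ vertices, $k\ge1$, with adjacency matrix $A$. Let $B$ be a signing of $G$ such that $B_{gh}B_{hi}B_{ig}=-1$ for every triangle $ghi$. Let $\alpha\ge0$ be an upper bound for the eigenvalues of $A$ on $\mathbf 1^\perp$, let $\beta$ be the largest eigenvalue of $B$, and set
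\[C=\alpha I-A+\frac{k-\alpha}{n}J,\qquad D=\beta I-B.\]
For every set $W$ of vertices, there is an almost-equidistant set of $2|W|$ points in dimension $\rank C+\rank D[W]$, where $D[W]$ is the principal submatrix of $D$ indexed by $W$.
\end{lemma}

\begin{proof}
We have $\beta>0$, since $B$ is non-zero and has trace $0$. The matrix $C$ annihilates $\mathbf 1$ and agrees with $\alpha I-A$ on $\mathbf 1^\perp$. Hence both $C$ and $D$ are positive semidefinite. For $g\in W$, choose vectors $a_g\in\bR^{\rank C}$ with Gram matrix $C[W]$ and vectors $b_g\in\bR^{\rank D[W]}$ with Gram matrix $D[W]$. Define
\[v_{g,\varepsilon}=\frac{(a_g,\varepsilon b_g)}{\sqrt{2(\alpha+\beta)}}\qquad(g\in W,\ \varepsilon=\pm1).\]
Since $\norm{b_g}^2=\beta>0$, the points $v_{g,1}$ and $v_{g,-1}$ are distinct. For $g\ne h$ we have $\norm{a_g-a_h}^2=2\alpha+2A_{gh}$ and $\norm{\varepsilon b_g-\varepsilon'b_h}^2=2\beta+2\varepsilon\varepsilon'B_{gh}$, so
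\[\norm{v_{g,\varepsilon}-v_{h,\varepsilon'}}^2=1+\frac{A_{gh}+\varepsilon\varepsilon'B_{gh}}{\alpha+\beta}\ge1.\]
Thus all $2|W|$ points are distinct, and for $g\neq h$ the distance above differs from $1$ if and only if $B_{gh}=\varepsilon\varepsilon'$.

Suppose that three of the points span no unit distance. If they are $v_{g,1}$, $v_{g,-1}$ and $v_{h,\varepsilon}$, then $B_{gh}=\varepsilon$ and $B_{gh}=-\varepsilon$, which is absurd. Otherwise they are $v_{g,\varepsilon}$, $v_{h,\varepsilon'}$, $v_{i,\varepsilon''}$ with $g,h,i$ distinct. Then $ghi$ is a triangle with $B_{gh}B_{hi}B_{ig}=(\varepsilon\varepsilon'\varepsilon'')^2=1$, contrary to the assumption.
\end{proof}

Let $q=2^{2e+1}$ with $e\ge1$, and put $\rho=\sqrt{2q}$. Let $\sigma$ be the automorphism $x\mapsto x^{2^{e+1}}$ of $\bF_q$, so that $(x^\sigma)^\sigma=x^2$. We use the additive character $\psi(x)=(-1)^{\Tr x}$, where $\Tr\colon\bF_q\to\bF_2$ is the trace. It is invariant under all automorphisms of $\bF_q$. On $\bF_q^4$, consider the quadratic form
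\[Q(z)=z_0z_3+z_1z_2.\]
The \emph{Suzuki--Tits ovoid} is the following set of $q^2+1$ points of the projective space $\mathrm{PG}(3,q)$:
\[\cO=\bigl\{(1:x:y:xy+x^{\sigma+2}+y^\sigma)\mid x,y\in\bF_q\bigr\}\cup\{(0:0:0:1)\}.\]
We need three classical facts about it; see~\cite{Tits,BvM}.
\begin{enumerate}
\item[(O1)] No three points of $\cO$ are collinear.
\item[(O2)] Exactly $q^2+1$ planes meet $\cO$ in one point, and every other plane meets $\cO$ in $q+1$ points.
\item[(O3)] The Suzuki group acts transitively on $\cO$ by linear maps that preserve the polar form $Q(z+z')+Q(z)+Q(z')$ of $Q$.
\end{enumerate}

For a linear form $\ell$ on $\bF_q^4$, let $N(\ell)$ be the number of points of $\cO$ at which the quadratic form $Q+\ell^2$ vanishes. The values of $N$ are known. The essential case is the theorem of Bagchi and Sastry~\cite{BS} on the intersection of $\cO$ with elliptic quadrics. We include a short proof, which also gives the frequency that we need.

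\begin{lemma}\label{lem:sections}
The minimum of $N(\ell)$ is $q+1-\rho$. It is attained by exactly $\frac14q^2(q-1)(q+1+\rho)$ of the $q^4$ linear forms $\ell$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:values}
N(\ell)\in\{0,\ q+1-\rho,\ q+1,\ q+1+\rho\}.
\end{equation}
Assume that $N(\ell)>0$. The forms $Q+\ell^2$ are exactly the quadratic forms with the same polar form as $Q$. By (O3), we may therefore assume that $Q+\ell^2$ vanishes at $(0:0:0:1)$, that is, $\ell^2=az_0^2+bz_1^2+cz_2^2$ for some $a,b,c\in\bF_q$. Then
\[N(\ell)-1=\frac1q\sum_{t,x,y\in\bF_q}\psi\bigl(t(x^{\sigma+2}+y^\sigma+a+bx^2+cy^2)\bigr).\]
Since $\psi(ty^\sigma)=\psi(t^\sigma y^2)$, the sum over $y$ vanishes unless $t^\sigma=tc$, in which case it contributes a factor $q$. The solution $t=0$ contributes $q$ to $N(\ell)-1$. There is at most one other solution, because $t^{\sigma-1}=c$ implies $t=c^{\sigma+1}$. After the substitution $u=x^2$, its contribution is $\pm\Sigma$, where
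\[\Sigma=\sum_{u\in\bF_q}\psi(F(u)),\qquad F(u)=tu^{2^e+1}+tbu.\]
We evaluate this Gold sum in the usual way:
\[\Sigma^2=\sum_{u,w}\psi\bigl(F(u)+F(u+w)\bigr)=\sum_w\psi(F(w))\sum_u\psi\Bigl(u^{2^e}\bigl(tw+t^{2^e}w^{q/2}\bigr)\Bigr).\]
The inner sum vanishes unless $t^2w^2=t^\sigma w$, that is, unless $w\in\{0,t^{\sigma-2}\}$. Hence $\Sigma^2\in\{0,2q\}$, which proves~\eqref{eq:values}.

Now choose $\ell$ uniformly at random. The form $Q+\ell^2$ vanishes at the point spanned by a vector $p$ if and only if $\ell(p)=\sqrt{Q(p)}$. For the points of $\cO$ these events have probability $1/q$, and any three of them are independent by (O1). Therefore
\[\bE N=\frac{q^2+1}{q},\qquad \bE N(N-1)=q^2+1,\qquad \bE N(N-1)(N-2)=\frac{q^4-1}{q}.\]
For $X=N-q-1$, this gives
\[\bE X=\frac1q-1,\qquad \bE X^2=q-\frac1q,\qquad \bE X^3=2-2q.\]
In particular, $\bE X(X^2-2q)=0$. The polynomial $X(X^2-2q)$ vanishes at $0$ and $\pm\rho$ and is negative at $-q-1$. So the value $N=0$ in~\eqref{eq:values} never occurs. Consequently,
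\[\Pr(X=-\rho)=\frac{\bE X(X-\rho)}{2\rho^2}=\frac{(q-1)(q+1+\rho)}{4q^2}.\qedhere\]
\end{proof}

We can now prove Theorem~\ref{thm:special}. Let $S$ be the set of non-zero vectors of $\bF_q^4$ that span a point of $\cO$. Let $G$ be the graph on $\bF_q^4$ in which $g$ and $h$ are adjacent if $g+h\in S$. This is a well-known strongly regular graph~\cite{BvM}. We sign its edges by
\[B_{gh}=-\psi\bigl(Q(g+h)\bigr)\qquad(g+h\in S).\]
The three edges of a triangle give vectors $s_1,s_2,s_3\in S$ with sum zero. By (O1), they span the same point of $\cO$, so $s_i=t_ip$ with $t_1+t_2+t_3=0$. Then $\sum_iQ(s_i)=(t_1+t_2+t_3)^2Q(p)=0$, and the product of the three signs is $-1$, as required in Lemma~\ref{lem:double}.

The $q^4$ characters $\chi_\ell(g)=\psi(\ell(g))$ form an orthogonal basis of eigenvectors of both $A$ and $B$. The eigenvalue of $A$ at $\chi_\ell$ is
\[\sum_{s\in S}\psi(\ell(s))=q\cdot\bigl|\{P\in\cO\mid \ell\text{ vanishes at }P\}\bigr|-(q^2+1).\]
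By (O2), it equals $-(q^2-q+1)$ for $(q-1)(q^2+1)$ forms $\ell$, and it equals $q-1$ for all other non-zero forms. With $\alpha=q-1$, we get
\begin{equation}\label{eq:rankC}
\rank C=(q-1)(q^2+1)<q^3.
\end{equation}
Since $\psi(\ell(s))=\psi(\ell(s)^2)$, the eigenvalue of $B$ at $\chi_\ell$ is
\[-\sum_{s\in S}\psi\bigl(Q(s)+\ell(s)^2\bigr)=q^2+1-qN(\ell).\]
Thus the kernel of $D$ is spanned by the characters $\chi_\ell$ with $\ell$ in the set
\[T=\{\ell\mid N(\ell)=q+1-\rho\}.\]
By Lemma~\ref{lem:sections},
\begin{equation}\label{eq:T}
|T|=\tfrac14q^2(q-1)(q+1+\rho)=\tfrac14q^4+\tfrac14q^2\bigl((q-1)\rho-1\bigr).
\end{equation}
Lemma~\ref{lem:double} with $W=\bF_q^4$ now gives $2q^4$ points in dimension $\rank C+q^4-|T|=d_q$.

If $q\ge32$, then $(q-1)\rho-1\ge4q$, so~\eqref{eq:rankC} and~\eqref{eq:T} imply $d_q\le3q^4/4$. Hence $f(d)\ge8d/3$ for $d=3q^4/4$. This completes the proof of Theorem~\ref{thm:special}.

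\subsection{Proof of Theorem~\ref{thm:all}}

We keep the notation of the previous subsection. The idea is to find many vectors in the kernel of $D$ that are supported on one small subgroup of $\bF_q^4$. The proof uses the averaging argument behind Szemer\'edi's cube lemma.

\begin{lemma}\label{lem:subgroup}
There is a constant $\gamma\in(0,1)$ with the following property. For every sufficiently large $q=2^{2e+1}$, there is a set $\Gamma\subset\bF_q^4$ of size $q^4/512$ such that $\rank D[W]\le|W|-\gamma q^4$ whenever $\Gamma\subseteq W\subseteq\bF_q^4$.
\end{lemma}

\begin{proof}
For an additive subgroup $L$ of the group of linear forms, let $T_L=\{\ell\mid \ell+L\subseteq T\}$. Put $\delta_0=1/4$ and $\delta_{j+1}=\delta_j^2/2$. We claim that for $j=0,\dots,9$ there is a subgroup $L$ of order $2^j$ with $|T_L|\ge\delta_jq^4$.

For $j=0$, this follows from~\eqref{eq:T}. Given such a subgroup $L$ for some $j<9$, we have
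\[\sum_w|T_L\cap(T_L+w)|=|T_L|^2\ge\delta_j^2q^8,\]
where $w$ ranges over all linear forms. The terms with $w\in L$ contribute at most $2^jq^4$, which is at most $\delta_j^2q^8/2$ for large $q$. Hence $|T_L\cap(T_L+w)|\ge\delta_{j+1}q^4$ for some $w\notin L$. The subgroup $L'=L\cup(L+w)$ has order $2^{j+1}$ and satisfies $T_{L'}=T_L\cap(T_L+w)$. This proves the claim.

Take $L$ of order $512$ as in the claim, and let $\Gamma=\{g\mid\chi_w(g)=1\text{ for all }w\in L\}$. Then $|\Gamma|=q^4/512$. For $\ell\in T_L$, the vector $\sum_{w\in L}\chi_{\ell+w}$ lies in the kernel of $D$ and vanishes outside $\Gamma$. Its restriction to any $W\supseteq\Gamma$ therefore lies in the kernel of $D[W]$. Different cosets $\ell+L$ give orthogonal non-zero vectors, and $T_L$ consists of at least $\delta_9q^4/512$ cosets. So we can take $\gamma=\delta_9/512$.
\end{proof}

Let $d$ be large, and let $q=2^{2e+1}$ be smallest such that $q^4\ge2d$. Then $q^4<512d$, so $|\Gamma|<d$. We can thus choose $W$ with $\Gamma\subseteq W\subseteq\bF_q^4$ and $|W|=d+\lceil\gamma d\rceil$. By~\eqref{eq:rankC} and Lemma~\ref{lem:subgroup},
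\[\rank C+\rank D[W]\le(512d)^{3/4}+d+\lceil\gamma d\rceil-2\gamma d\le d.\]
Lemma~\ref{lem:double} gives $f(d)\ge2|W|\ge(2+2\gamma)d$, which proves Theorem~\ref{thm:all}.

\section{The upper bound}\label{sec:upper}

Like the earlier proofs~\cite{BPSSV,KMS,Pol1,Pol2}, ours combines a rank bound with the fact that the points not at unit distance from a given point form a unit simplex. Comparing the centre of this simplex with the centroid of the whole set is an idea from~\cite{Pol2}. To avoid losing constant factors, we sum the resulting inequalities over all points, and we apply them to an extremal subset.

\subsection{Proof of Theorem~\ref{thm:upper}}

Let $\{v_1,\dots,v_n\}\subset\bR^d$ be almost equidistant, with an arbitrary choice of origin. Define
\[M_{ij}=1-\norm{v_i-v_j}^2,\qquad \eta_i=2\norm{v_i}^2-1,\qquad N_i=\{j\ne i\mid M_{ij}\ne0\},\]
and
\[k_i=|N_i|,\qquad R_i=-\sum_{j\in N_i}M_{ij},\qquad s_i=\sum_{j\in N_i}M_{ij}^2.\]
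The points indexed by $N_i$ are pairwise at unit distance. Hence $M_{jl}=0$ for distinct $j,l\in N_i$, and $k_i\le d+1$. We have
\begin{equation}\label{eq:gram}
2\ipr{v_i}{v_j}=M_{ij}+\tfrac12(\eta_i+\eta_j).
\end{equation}
It follows that $\rank M\le d+2$ and that, for every $c\in\bR^n$,
\begin{equation}\label{eq:psd}
c^\top Mc+\Bigl(\sum_jc_j\Bigr)\Bigl(\sum_jc_j\eta_j\Bigr)=2\Bigl\lVert\sum_jc_jv_j\Bigr\rVert^2\ge0.
\end{equation}

The first lemma is a row-by-row form of the rank bound used by Deaett~\cite{Deaett} and in~\cite{BPSSV,KMS}.

\begin{lemma}\label{lem:rank}
We have $\sum_{i=1}^n1/(1+s_i)\le d+2$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto the column space of $M$, and let $e_i$ be the $i$th standard basis vector. By the Cauchy--Schwarz inequality,
\[1=M_{ii}^2=\ipr{\Pi e_i}{Me_i}^2\le\Pi_{ii}(1+s_i).\]
The result follows, since $\sum_i\Pi_{ii}=\rank M$.
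\end{proof}

\begin{lemma}\label{lem:local}
Let $Z=\{i\mid k_i\ge1\}$.
\begin{enumerate}
\item[\textup{(a)}] For $i\in Z$, we have $s_i\le1+(1+R_i)^2/k_i$.
\item[\textup{(b)}] If $\theta_i>-k_i$ for all $i\in Z$, then
\[\sum_{i\in Z}\frac{2\theta_iR_i-\theta_i^2-k_i}{\theta_i+k_i}\le\sum_{i\in Z}(\theta_i+k_i)\eta_i.\]
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts apply~\eqref{eq:psd} to a vector $c$ supported on $\{i\}\cup N_i$.

For (a), let $c_i=1$ and $c_j=-M_{ij}-(1+R_i)/k_i$ for $j\in N_i$. Then $\sum_jc_j=0$ and $c^\top Mc=1-s_i+(1+R_i)^2/k_i$.

For (b), let $c_i=\theta_i$ and $c_j=1$ for $j\in N_i$. Then~\eqref{eq:psd} reads
\[\theta_i^2-2\theta_iR_i+k_i+(\theta_i+k_i)\Bigl(\theta_i\eta_i+\sum_{j\in N_i}\eta_j\Bigr)\ge0.\]
We divide by $\theta_i+k_i$ and sum over $i\in Z$. Each $j$ lies in exactly $k_j$ of the sets $N_i$, which gives (b).
\end{proof}

These two lemmas already imply the following rough estimate. It is related to the linear bound for sets in small balls in~\cite{Pol2}.

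\begin{lemma}\label{lem:rough}
Suppose that the set has diameter at most $2$, and let $\tau=\frac1n\sum_i\max\{\eta_i,0\}$. Then
\[n\le(d+2)\bigl(18+17(d+1)\tau\bigr).\]
\end{lemma}

\begin{proof}
Since $-3\le M_{ij}\le1$, we have $-k_i\le R_i\le3k_i$. We apply Lemma~\ref{lem:local}(b) with $\theta_i=R_i/2$, so that $k_i/2\le\theta_i+k_i\le5k_i/2$. This gives
\[\sum_{i\in Z}\Bigl(\frac{3R_i^2}{10k_i}-2\Bigr)\le\frac52(d+1)n\tau.\]
By Lemma~\ref{lem:local}(a), $1+s_i\le4+2R_i^2/k_i$ for $i\in Z$, while $s_i=0$ for $i\notin Z$. Hence the mean of the numbers $1+s_i$ is at most $4+\frac{40}{3}+\frac{50}{3}(d+1)\tau$. By Lemma~\ref{lem:rank} and the inequality between the harmonic and arithmetic means, $n$ is at most $d+2$ times this mean.
\end{proof}

We turn to the proof of Theorem~\ref{thm:upper}. Let $d$ be large, and let $V\subset\bR^d$ be an almost-equidistant set of $n\ge d^{4/3}$ points. All implied constants are absolute. If $j\in N_i$, then $N_i\cup N_j$ contains $i$ and $j$ and has at most $2d+2<n$ elements. So some point of $V$ is at unit distance from both $v_i$ and $v_j$. Thus $V$ has diameter at most $2$, and Lemma~\ref{lem:rough} applies to all its non-empty subsets.

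\paragraph{An extremal subset.}
Among all $W\subseteq V$ with $|W|\ge n/2$, choose one that maximises
\[\Phi(W)=\sum_{v\in W}\bigl(2\norm{v-c_W}^2-1\bigr),\]
where $c_W$ is the centroid of $W$. Let $m=|W|$, and take $c_W$ as the origin.

Adding a point $v\in V\setminus W$ to $W$ changes $\Phi$ by $\frac{2m}{m+1}\norm{v}^2-1$. This change is not positive, so $2\norm{v}^2-1\le1/m$. Lemma~\ref{lem:rough}, applied to $V\setminus W$ with $\tau\le1/m$, shows that
\begin{equation}\label{eq:rest}
n-m=O(d).
\end{equation}
In particular, $m-1\ge n/2$, so we may also remove a point $v$ from $W$. This changes $\Phi$ by $1-\frac{2m}{m-1}\norm{v}^2$, and therefore $2\norm{v}^2-1\ge-1/m$ for all $v\in W$.

By~\eqref{eq:rest}, it suffices to prove that $m\le d^{4/3}+O(d)$, and we may assume that $m\ge d^{4/3}$. From now on, $M$, $\eta_i$, $k_i$, $R_i$ and $s_i$ refer to the set $W=\{v_1,\dots,v_m\}$. Put
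\[\xi_i=\eta_i+\frac1m\ge0,\qquad R=\sum_{i=1}^m\xi_i.\]
Since $\sum_jv_j=0$, summing~\eqref{eq:gram} over $j$ gives $0=1-R_i+\frac12(m\eta_i+R-1)$, that is,
\[R_i=\tfrac12(m\xi_i+R).\]
Consequently,
\begin{equation}\label{eq:Ri}
\frac1m\sum_{i=1}^mR_i=R,\qquad R_i\ge\frac R2,\qquad \xi_i\le\frac{2R_i}{m}.
\end{equation}
We apply Lemma~\ref{lem:rough} to $W$, with $\tau\le R/m$. As $m\ge d^{4/3}$, we obtain $R=\Omega(m^2/d^2)$. It follows that
\begin{equation}\label{eq:Rlarge}
R=\Omega(d^{2/3}),\qquad \frac{dR}{m}=\Omega(d^{1/3}),\qquad \frac mR=O(d^{2/3}).
\end{equation}
In particular, $R_i>0$, and hence $k_i\ge1$, for every $i$.

\paragraph{The main estimate.}
Let $t_i=R_i^2/(k_i+R_i)$, and let $t$ be the mean of $t_1,\dots,t_m$. Lemma~\ref{lem:local}(b) with $\theta_i=R_i$ yields
\[mt-m\le\sum_{i=1}^m(k_i+R_i)\xi_i\le(d+1)R+\frac2m\sum_{i=1}^mR_i^2\le(d+1)R+8(d+1)t.\]
Here the second inequality uses~\eqref{eq:Ri}, and the third uses $R_i^2=t_i(k_i+R_i)\le4(d+1)t_i$. By~\eqref{eq:Rlarge} and $d/m\le d^{-1/3}$, we get
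\begin{equation}\label{eq:t1}
t\le\bigl(1+O(d^{-1/3})\bigr)\frac{dR}{m}.
\end{equation}
On the other hand, the function $x\mapsto x^2/(d+1+x)$ is convex for $x\ge0$, so $t\ge R^2/(d+1+R)$. Together with~\eqref{eq:t1}, this gives
\[\frac{R}{d+1+R}\le\bigl(1+O(d^{-1/3})\bigr)\frac dm.\]
The right-hand side is $O(d^{-1/3})$, so $R\le(1+O(d^{-1/3}))d^2/m$. Substituting this into~\eqref{eq:t1}, we arrive at
\begin{equation}\label{eq:t2}
t\le\bigl(1+O(d^{-1/3})\bigr)\frac{d^3}{m^2}\le d^{1/3}+O(1).
\end{equation}

\paragraph{The rank bound.}
Let $u_i=R_i^2/k_i$, so that $1/t_i=1/u_i+1/R_i$. By Lemma~\ref{lem:local}(a) and~\eqref{eq:Ri}, we have $1+s_i\le(1+2/R)^2(2+u_i)$. Moreover,
\[\frac1{2+t_i}-\frac1{2+u_i}\le\frac1{t_i}-\frac1{u_i}=\frac1{R_i}\le\frac2R.\]
Lemma~\ref{lem:rank} and the convexity of $x\mapsto1/(2+x)$ now imply
\[\Bigl(1+\frac2R\Bigr)^2(d+2)\ge\sum_{i=1}^m\frac1{2+u_i}\ge\frac{m}{2+t}-\frac{2m}{R}.\]
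By~\eqref{eq:Rlarge}, it follows that $m/(2+t)\le d+O(d^{2/3})$. Finally, by~\eqref{eq:t2},
\[m\le\bigl(d+O(d^{2/3})\bigr)\bigl(d^{1/3}+O(1)\bigr)=d^{4/3}+O(d).\]
This completes the proof of Theorem~\ref{thm:upper}.

\subsection{Proof of Proposition~\ref{prop:krein}}

Let $A$ be the adjacency matrix of a Krein graph of order $r$, with $n=r^2(r+3)^2$ vertices and degree $d=r(r^2+3r+1)$. On $\mathbf 1^\perp$ it satisfies
\[A^2+r(r+1)A-r^2(r+2)I=0,\]
so its eigenvalues there are $r$ and $-r(r+2)$. Since $A$ has trace $0$, the multiplicity of the second one is $(d+r(n-1))/(r(r+3))=d$. Thus $rI-A+\frac{d-r}{n}J$ is the Gram matrix of vectors $a_1,\dots,a_n\in\bR^d$, and
\[\norm{a_g-a_h}^2=2r+2A_{gh}\qquad(g\ne h).\]
The points $a_g/\sqrt{2r}$ are distinct, and non-adjacent vertices give points at unit distance. The graph is triangle-free, so these points form an almost-equidistant set. Finally, $n=r^4+6r^3+O(r^2)$ and $d^{4/3}=r^4+4r^3+O(r^2)$, which gives the stated expansion. The Higman--Sims graph has $d=22$ and $n=100$.

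\section{Open questions}\label{sec:open}

The main question is still whether $f(d)/d$ is bounded. By Proposition~\ref{prop:krein}, a positive answer would exclude Krein graphs of all large orders.

A more modest question concerns the constant in Theorem~\ref{thm:special}. In our construction, almost all dimensions come from the signing $B$, whose largest eigenvalue has multiplicity $(\frac14+o(1))q^4$. Does the same graph have a signing that is negative on every triangle and whose largest eigenvalue has multiplicity $(\frac12-o(1))q^4$? By Lemma~\ref{lem:double}, this would give $f(d)\ge(4-o(1))d$ for infinitely many $d$.

\end{document}
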